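\documentclass[a4paper,10pt,reqno]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\DeclareMathOperator{\supp}{supp}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\eps}{\varepsilon}
\newcommand{\jb}[1]{\langle #1\rangle}

\title{\textbf{Local resolvent bounds exclude embedded eigenvalues:\\
Robin Laplacians and singular potentials on cones}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
We show that a Schr\"odinger operator on a cone, perturbed by a complex measure, has no positive eigenvalue if the Birman--Schwinger operator is small on distant annuli and, on each fixed annulus, at high energies. No sign, smoothness or global smallness is required. The criterion contains Kato's theorem and the $L^{(n+1)/2}$ theorem of Koch and Tataru, and it covers interactions on rough hypersurfaces and fractals. For Robin Laplacians it gives the conditions $\alpha=o(|x|^{-2/3})$ on smooth cones and $\alpha\in L^n$ on the half-space. Self-adjoint examples show that both conditions are optimal.
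\end{abstract}

\section{Introduction}

Eigenvalues of Schr\"odinger operators are excluded by theorems of two kinds. The first kind goes back to Kato's paper \cite{Kato66}: there is no eigenvalue if the Birman--Schwinger operator $|V|^{1/2}(-\Delta-z)^{-1}|V|^{1/2}$ is small, uniformly in $z$. This argument applies to any class of perturbations for which a resolvent estimate is known \cite{Fr11,FS}, but the whole perturbation has to be small. The method of multipliers can trade smallness for repulsivity \cite{FKV}.

Theorems of the second kind concern positive eigenvalues only, and they allow large perturbations which decay at infinity \cite{Kato59,Agmon,Simon}. For rough potentials they are much harder, because they rest on Carleman estimates. Ionescu and Jerison \cite{IJ} treated $V\in L^{n/2}(\R^n)$. Koch and Tataru \cite{KT} reached the optimal class $L^{(n+1)/2}(\R^n)$ by means of dispersive estimates for pseudodifferential operators.

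For the Robin Laplacian on the half-space, theorems of the first kind are due to Frank \cite{Fr17} and to Cossetti and Krej\v{c}i\v{r}\'ik \cite{CK}. The latter paper, which also points towards other geometries, is our starting point. We show that the resolvent bounds behind theorems of the first kind already imply theorems of the second kind, for general measures and on arbitrary Lipschitz cones.

To formulate this, let $n\ge2$ and $\cC:=\{r\omega: r>0,\ \omega\in\Sigma\}$, where $\Sigma\subset S^{n-1}$ is a non-empty open set with Lipschitz boundary. The choice $\Sigma=S^{n-1}$ corresponds to $\R^n$. Let $H_0$ be the Neumann realisation of $-\Delta+U$ in $L^2(\cC)$, where
\[
 U\in C^1(\R^n;\R),\qquad |U(x)|+|x||\nabla U(x)|\to0\quad\text{as }|x|\to\infty .
\]
Let $V$ be a locally finite complex measure on $\overline\cC$ and put $\mu:=|V|$. The part of $V$ carried by $\partial\cC$ is a Robin coefficient. Write $A_R:=\{R\le|x|\le2R\}$. We assume that, for each $R>0$, restriction of smooth functions extends to a bounded map $J_R:H^1(\cC)\to L^2(A_R,\mu)$. Set
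\begin{equation}\label{eq:b}
 b(R,k):=\sup\big\{\|J_R(H_0-\zeta^2)^{-1}J_R^*\| :\ \Re\zeta\ge k,\ \Im\zeta\ge 1/R\big\},\qquad R,k>0.
\end{equation}
We call $u\in H^1(\cC\cap\{|x|>R_0\})$ a solution of $(H_0+V)u=\lambda u$ in $\{|x|>R_0\}$ if
\[
 \int_\cC\big(\nabla u\cdot\nabla\bar\psi+(U-\lambda)u\bar\psi\big)\,dx+\int u\bar\psi\,dV=0
\]
for all $\psi\in H^1(\cC)$ supported in a compact subset of $\{|x|>R_0\}$.

\begin{theorem}\label{thm:main}
There is a universal constant $\eps_0>0$ with the following property. Let $\lambda>0$ and assume
\begin{equation}\label{hp:inf}
 \limsup_{R\to\infty}b(R,\sqrt\lambda)<\eps_0 .
\end{equation}
Then, for any $R_0\ge0$, every solution $u$ of $(H_0+V)u=\lambda u$ in $\{|x|>R_0\}$ vanishes outside a ball. If in addition $R_0=0$ and
\begin{equation}\label{hp:loc}
 \lim_{k\to\infty}b(R,k)<\eps_0\qquad\text{for every }R>0,
\end{equation}
then $u=0$.
\end{theorem}

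The hypotheses involve one annulus at a time, and no boundary values of the resolvent on the real axis.

\begin{remark}
If $V$ is a function, the spectral theorem gives $b(R,k)\le R\sup_{A_R}|V|/(2k)$. We thus recover Kato's condition $V=o(|x|^{-1})$. The example of von Neumann and Wigner \cite{vNW} shows that finiteness of the limit in \eqref{hp:inf} would not suffice. If $U=0$, $\Sigma=S^{n-1}$ and $n/2<p\le(n+1)/2$, the uniform Sobolev inequality \cite{KRS,Fr11} gives $b(R,k)\le Ck^{n/p-2}\|V\|_{L^p(A_R)}$. Hence the $L^{(n+1)/2}$ theorem of \cite{KT} follows at once. The variable metrics and gradient terms also treated in \cite{KT} are not considered here.
\end{remark}

Now let $\Omega\subset\R^n$ be a connected Lipschitz domain which coincides with $\cC$ outside a ball. For $\alpha\in L^\infty(\partial\Omega;\C)$, let $-\Delta^\Omega_\alpha$ be the m-sectorial operator defined by the form $\int_\Omega|\nabla u|^2+\int_{\partial\Omega}\alpha|u|^2$ on $H^1(\Omega)$.

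\begin{theorem}\label{thm:robin}
The operator $-\Delta_\alpha^\Omega+U$ has no positive eigenvalue in each of the following cases:
\begin{enumerate}
\item[(i)] $\alpha=o(|x|^{-1})$ as $|x|\to\infty$;
\item[(ii)] $\partial\Sigma$ is smooth and $\alpha=o(|x|^{-2/3})$ as $|x|\to\infty$;
\item[(iii)] $\cC$ is a half-space, $U=0$ and $\alpha\in L^n(\partial\Omega)$.
\end{enumerate}
\end{theorem}

Unlike in \cite{Fr17,CK}, the coefficient need be neither small nor repulsive. We do not know whether (i) is optimal among Lipschitz cones. The other two conditions cannot be relaxed, even in the self-adjoint setting.

\begin{theorem}\label{thm:sharp}
In each of the following situations there is a real $\alpha\in L^\infty(\partial\Omega)$ obeying the stated bound for which $1$ is an eigenvalue of $-\Delta^\Omega_\alpha$.
\begin{enumerate}
\item[(i)] $\Omega=\{x_n>0\}$, $M$ is any sufficiently large number and
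\[
 |\alpha(x)|\le C_n\,(M+|x_1|+x_2^2+\dots+x_{n-1}^2)^{-1/2}.
\]
In particular, $\|\alpha\|_{L^p}$ can be arbitrarily small for any $p>n$.
\item[(ii)] $\cC\subset\R^3$ is a circular cone of any half-aperture $\theta_0\in(0,\pi/2)$, $\Omega$ is a suitable smooth convex domain equal to $\cC$ outside a ball, and $\alpha=O(|x|^{-2/3})$.
\end{enumerate}
\end{theorem}

The profile in (i) is modelled on the potentials of \cite{IJ,FS}. The exponent in (ii) comes from whispering gallery waves. For $\theta_0>\pi/2$ there is no positive eigenvalue under any boundary condition \cite{BFHT}.

Finally, Theorem~\ref{thm:main} converts weighted Fourier restriction estimates into absence of eigenvalues. We write $\jb{x}:=(1+|x|^2)^{1/2}$.

\begin{theorem}\label{thm:fractal}
Let $n-1\le d<n$ and let $\mathfrak m$ be a positive measure on $\R^n$ with $\mathfrak m(B(x,r))\le Cr^d$ for all $x,r$. If $V$ is a complex measure with $|V|\le C\jb{x}^{-s}\mathfrak m$ for some $s>d/n$, then $-\Delta+V$ has no positive eigenvalue in $L^2(\R^n)$.
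\end{theorem}

Such measures are infinitesimally form-bounded \cite{BEKS}, so the operator is well defined. For instance, a $\delta$-interaction on any finite union of Lipschitz graphs creates no positive eigenvalue if its strength is bounded by $C\jb{x}^{-s}$ with $s>1-1/n$.

The passage from resolvent estimates to Carleman estimates originates in \cite{KRS}; see also \cite{DKS}. The closest general result we know is due to Seo \cite{Seo}. He deduces Carleman estimates with linear weights, and unique continuation, from a global weighted resolvent bound in $\R^n$. His argument uses Littlewood--Paley theory and assumes that $|V|$ is a Muckenhoupt $A_2$ weight in one direction, which rules out singular measures. Our main new ingredient, Lemma~\ref{lem:shell}, uses the maximum principle in a complex radial momentum instead. Complex momenta are familiar from Faddeev's work \cite{Fad}. From \cite{KT} we borrow the use of subexponential weights flattened at infinity, and the gluing of local parametrices by an $L^2$ estimate.

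Section~\ref{sec:pre} contains the two basic estimates. The theorems are proved in Section~\ref{sec:proofs}. The construction of the whispering gallery waves is deferred to Appendix~\ref{app}.

\section{Preliminaries}\label{sec:pre}

Up to the end of Section~\ref{sec:main}, the symbol $\lesssim$ hides only universal constants. Equations involving $H_0$ are meant in the weak sense. Radial cut-offs preserve the Neumann condition, so their commutators with $H_0$ contain no boundary term. Away from the vertex, the substitution $u\mapsto r^{(n-1)/2}u$, $r=|x|$, turns $H_0$ into
\[
 -\partial_r^2-r^{-2}\Delta_\Sigma+W,\qquad W:=U+\frac{(n-1)(n-3)}{4r^2},
\]
in $L^2(dr\,d\omega)$, where $\Delta_\Sigma$ is the Neumann Laplacian. Given radial functions $\varphi$, $k>0$ and $\ell>0$, put
\begin{equation}\label{eq:norms}
 \|u\|_X^2:=\int_\cC e^{2\varphi}(|\nabla u|^2+k^2|u|^2),\qquad
 \|f\|_Y^2:=\int_\cC e^{2\varphi}\ell^2|f|^2,\qquad
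 \|g\|_\mu^2:=\int e^{2\varphi}k\ell\,|g|^2\,d\mu .
\end{equation}
The first estimate comes from the classical radial multiplier.

\begin{lemma}\label{lem:L2}
Let $\varphi$ be smooth, and let
\begin{equation}\label{eq:kl}
 \sigma:=\varphi'>0,\qquad k:=(\lambda+\sigma^2)^{1/2},\qquad \ell:=\tfrac1{20}\,r\,(1+r\sigma)^{-1/2}.
\end{equation}
Assume that $k\ell\ge n$ and $\partial_r[r(k^2-\sigma'-W)]\ge k^2/8$ for $r>R$. If $u\in H^1(\cC)$ has compact support in $\{r>R\}$ and $(H_0-\lambda)u=f\in L^2$, then $\|u\|_X\lesssim\|f\|_Y$.
\end{lemma}

\begin{proof}
Put $w:=e^\varphi r^{(n-1)/2}u$ and $\tilde f:=e^\varphi r^{(n-1)/2}f$. Then
\[
 -w''-r^{-2}\Delta_\Sigma w=F:=\tilde f-2\sigma w'+(k^2-\sigma'-W)w\in L^2 .
\]
Multiplication by $2r\bar w'$ gives $\int(|w'|^2+r^{-2}|\nabla_\Sigma w|^2)=2\Re\int rF\bar w'$. To justify this, apply first the spectral projection of $-\Delta_\Sigma$ onto $[0,N]$ and then let $N\to\infty$. Inserting $F$ and integrating by parts, we obtain
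\[
 \int\Big((1+4r\sigma)|w'|^2+r^{-2}|\nabla_\Sigma w|^2+\partial_r[r(k^2-\sigma'-W)]\,|w|^2\Big)=2\Re\int r\tilde f\bar w'.
\]
The claim follows from the Cauchy--Schwarz inequality, because $\sigma\le k$ and $n/r\le k$.
\end{proof}

The second estimate brings in the measure, on a shell so thin that the weight may be taken linear in~$r$.

\begin{lemma}\label{lem:shell}
Let $\rho,\ell,\sigma,\eps>0$ be constants and $k:=(\lambda+\sigma^2)^{1/2}$. Put $I:=\{|r-\rho|\le\ell\}$ and $2I:=\{|r-\rho|\le2\ell\}$, and let $J$ be the restriction to $L^2(I,\mu)$. Assume that
\begin{gather}
 \ell\le\rho/20,\qquad \sigma\ell^2\le\rho,\qquad k\ell\ge n,\qquad |W|+r|\partial_rW|\le k^2\ \text{ on }2I,\label{hp:shell}\\
 \|J(H_0-(\kappa+i/\ell)^2)^{-1}J^*\|\le\eps\qquad\text{for all }\kappa\ge k.\label{hp:res}
\end{gather}
Use the norms \eqref{eq:norms} with $\varphi=\sigma r$, and let $g\in L^2(I,\mu)$.
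\begin{enumerate}
\item[(a)] There are $u\in H^1(\cC)$ and $f\in L^2(\cC)$, supported in $2I$, such that $(H_0-\lambda)u=f+g\mu$ and
$\|u\|_X+\|f\|_Y\lesssim\eps^{1/2}\|g\|_\mu$.
\item[(b)] If $u\in H^1(\cC)$ is supported in $I$ and $(H_0-\lambda)u=f+g\mu$ with $f\in L^2$, then
\[
 \|u\|_\mu\lesssim\eps\|g\|_\mu+\eps^{1/2}(\|u\|_X+\|f\|_Y).
\]
\end{enumerate}
\end{lemma}

\begin{proof}
\emph{A model on the cylinder.} Put $\eta:=k/\ell\le k^2$. Equip $Q:=H^1(\R\times\Sigma)$ with the norm
\[
 \|w\|_1^2:=k^{-2}\|w'\|^2+(k\rho)^{-2}\|\nabla_\Sigma w\|^2+\|w\|^2,
\]
and let $\|\cdot\|_{-1}$ be the norm of $Q^*$. Through the substitution above we regard $J$ as a map from $Q$ to $L^2(I,\mu)$. Let $\hat r$ be the point of $[\rho-2\ell,\rho+2\ell]$ nearest to $r$, and define the symmetric maps from $Q$ to $Q^*$
\[
 A:=-\partial_r^2-\hat r^{-2}\Delta_\Sigma+W(\hat r,\cdot)-k^2,\qquad B:=-2i\sigma\partial_r .
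\]
On functions supported in $2I$ we have
\begin{equation}\label{eq:gauge}
 A+tB=e^{-it\sigma r}(H_0-k^2-t^2\sigma^2)e^{it\sigma r},\qquad t\in\C.
\end{equation}
Thus the hypothesis concerns real $t$, whereas the conclusion concerns $A+iB=e^{\sigma r}(H_0-\lambda)e^{-\sigma r}$. By \eqref{hp:shell}, $\jb{(A+3k^2)w,w}\ge\frac12k^2\|w\|_1^2$. Consequently,
\begin{equation}\label{eq:garding}
 \|w\|_1^2\lesssim k^{-2}|\Re\jb{(A+tB')w,w}|+\jb t^2\|w\|^2,\qquad t\in\C,
\end{equation}
for any operator $B'$ with $\|B'w\|\le3k^2\|w\|_1$, and in particular for $B'=B$.

\smallskip
\emph{Real $t$.} Let $\chi(r)$ be a cut-off supported in $2I$ and equal to one near $I$, with $|\chi^{(j)}|\lesssim\ell^{-j}$ for $j\le2$. For $t\in\R$ put $\kappa:=(k^2+t^2\sigma^2)^{1/2}\le k\jb t$, $\zeta:=\kappa+i/\ell$ and
\[
 y:=r^{(n-1)/2}(H_0-\zeta^2)^{-1}(e^{it\sigma r}g\mu),\qquad Z_tg:=\chi e^{-it\sigma r}y .
\]
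By \eqref{hp:res}, $\|JZ_tg\|\le\eps\|g\|$. Pairing the resolvent equation with its solution and taking imaginary parts, we get $\|y\|^2\le(\eps/\eta)\|g\|^2$. By \eqref{eq:gauge},
\[
 (A+tB)Z_t=J^*+F_t,\qquad F_tg=e^{-it\sigma r}\big[(\zeta^2-\kappa^2)\chi y+\chi''y-2(\chi'y)'\big],
\]
whence $\|F_tg\|_{-1}\lesssim\eta\jb t\|y\|$. Using \eqref{eq:garding} for $w=Z_tg$ as well, we arrive at
\begin{equation}\label{eq:real}
 \|JZ_tg\|\le\eps\|g\|,\qquad \eta\|Z_tg\|_1+\|F_tg\|_{-1}\lesssim(\eps\eta)^{1/2}\jb t\|g\|.
\end{equation}

\emph{Complex $t$.} Fix smooth real functions $\pi_\pm$ with $\pi_+^2+\pi_-^2=1$ and $\pi_\pm(s)=0$ for $\pm s\le-1$. Define the Fourier multipliers in $r$
\[
 \Pi_\pm:=\pi_\pm(B/\eta),\qquad B_\pm:=\pm\max(\eta\pm B,0),
\]
and set $T_\pm(t):=A+tB_\pm\pm i\eta$. The $\Pi_\pm$ are contractions on $Q$ and $Q^*$, and $B_\pm\Pi_\pm=(B\pm\eta)\Pi_\pm$.

If $\Im t\ge0$, then $\pm\Im\jb{T_\pm(t)w,w}\ge\eta\|w\|^2$. Together with \eqref{eq:garding} this gives $\eta\|w\|_1^2\lesssim\jb t^2|\jb{T_\pm(t)w,w}|$. By the Lax--Milgram lemma, $T_\pm(t)$ is invertible in the closed upper half-plane. Its inverse is holomorphic and satisfies
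\begin{equation}\label{eq:inverse}
 \|T_\pm(t)^{-1}\|_{Q^*\to Q}\lesssim\eta^{-1}\jb t^2 .
\end{equation}

Since $\pi_\pm'\in C_0^\infty$, the convolution kernel $K_\pm$ of $\Pi_\pm$ satisfies $\|rK_\pm\|_{L^1}\lesssim\sigma/\eta$. So the commutator of $\Pi_\pm$ with a bounded function $a$ has $L^2$ norm $\lesssim(\sigma/\eta)\|\partial_ra\|_\infty$. Apply this to $\hat r^{-2}$ and $W(\hat r,\cdot)$, whose derivatives are $O(\rho^{-3})$ and $O(k^2/\rho)$. We find
\[
 \|[A,\Pi_\pm]\|_{Q\to Q^*}\lesssim\frac{k^2\sigma}{\rho\eta}=\eta\,\frac{\sigma\ell^2}{\rho}\le\eta .
\]
Therefore the operators
\begin{align*}
 E_\pm&:=T_\pm\Pi_\pm-\Pi_\pm(A+tB)=[A,\Pi_\pm]\pm(t+i)\eta\Pi_\pm,\\
 E'_\pm&:=\Pi_\pm T_\pm-(A+tB)\Pi_\pm=-[A,\Pi_\pm]\pm(t+i)\eta\Pi_\pm
\end{align*}
have norm $\lesssim\eta\jb t$ from $Q$ to $Q^*$. Put $S(t):=\sum_\pm\Pi_\pm T_\pm(t)^{-1}\Pi_\pm$. We claim that
\begin{equation}\label{eq:three}
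\begin{gathered}
 \|T_\pm^{-1}\Pi_\pm J^*\|_{L^2(\mu)\to Q}+\|J\Pi_\pm T_\pm^{-1}\|_{Q^*\to L^2(\mu)}\lesssim(\eps/\eta)^{1/2}\jb t^6,\\
 \|JSJ^*\|\lesssim\eps\jb t^6
\end{gathered}
\end{equation}
for $\Im t\ge0$.

Let $t$ be real first. Applying $T_\pm^{-1}\Pi_\pm$ to $J^*=(A+tB)Z_t-F_t$, we get
\[
 T_\pm^{-1}\Pi_\pm J^*=\Pi_\pm Z_t-T_\pm^{-1}G_\pm,\qquad G_\pm:=E_\pm Z_t+\Pi_\pm F_t .
\]
By \eqref{eq:real}, $\|G_\pm\|_{L^2(\mu)\to Q^*}\lesssim(\eps\eta)^{1/2}\jb t^2$. By \eqref{eq:inverse}, the first norm in \eqref{eq:three} is thus $\lesssim(\eps/\eta)^{1/2}\jb t^4$. The same argument applies to $T_\pm^*=T_\pm\mp2i\eta$, and duality gives the same bound for the second norm. The third bound now follows from
\[
 JSJ^*=JZ_t-\sum_\pm (J\Pi_\pm T_\pm^{-1})\,G_\pm .
\]
After division by $(t+i)^6$, the operator functions in \eqref{eq:three} are holomorphic and, by \eqref{eq:inverse}, bounded in the closed upper half-plane. The maximum principle proves the claim.

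\smallskip
\emph{Conclusion.} Take $t=i$. For every $w\in Q$,
\[
 Jw=JS(A+iB)w+\sum_\pm J\Pi_\pm T_\pm^{-1}E_\pm w .
\]
If $(A+iB)w=\tilde f+J^*\tilde g$, then \eqref{eq:three} gives
\[
 \|Jw\|\lesssim\eps\|\tilde g\|+(\eps/\eta)^{1/2}(\|\tilde f\|+\eta\|w\|_1).
\]
For $w=e^{\sigma r}r^{(n-1)/2}u$, $\tilde f=e^{\sigma r}r^{(n-1)/2}f$ and $\tilde g=e^{\sigma r}g$ we have
\begin{equation}\label{eq:dict}
 \|u\|_X\approx k\|w\|_1,\qquad\|f\|_Y=\ell\|\tilde f\|,\qquad\|g\|_\mu=(k\ell)^{1/2}\|\tilde g\|.
\end{equation}
This proves (b).

For (a), put $w_0:=SJ^*\tilde g$. Then $(A+iB)w_0=J^*\tilde g-F$, where $F:=\sum_\pm E'_\pm T_\pm^{-1}\Pi_\pm J^*\tilde g$, and
\[
 \eta\|w_0\|_1+\|F\|_{-1}\lesssim(\eps\eta)^{1/2}\|\tilde g\|.
\]
Let $w_1:=(A+3k^2)^{-1}F$, so that $k^2\|w_1\|_1\lesssim\|F\|_{-1}$, and let $w:=\chi(w_0+w_1)$. Then $(A+iB)w=\tilde f+J^*\tilde g$ with
\[
 \tilde f=\chi(iB-3k^2)w_1+(2\sigma\chi'-\chi''-2\chi'\partial_r)(w_0+w_1).
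\]
Hence $\eta\|w\|_1+\|\tilde f\|\lesssim(\eps\eta)^{1/2}\|\tilde g\|$, which is (a) by \eqref{eq:dict}.
\end{proof}

\section{Proofs}\label{sec:proofs}

\subsection{General criterion: A Carleman estimate}

For parameters $\tau,L>0$ let
\[
 \sigma(r):=\frac{\tau r^{-1/4}}{1+r/L},\qquad\varphi(r):=\int_0^r\sigma,
\]
and define $k,\ell$ by \eqref{eq:kl}. The function $\varphi$ is bounded, and it increases to $\frac43\tau r^{3/4}$ as $L\to\infty$.

\begin{proposition}\label{prop:carleman}
Let $\eps,k_1,R_1,R_2>0$. Assume that every $R\in\{2^{j/2}:j\in\mathbb Z\}$ with $R\ge R_1/2$ satisfies
\[
 b(R,\sqrt\lambda)\le\eps\ \text{ if }R\ge R_2,\qquad b(R,k_1)\le\eps\ \text{ if }R<R_2 .
\]
Let $\tau$ be sufficiently large, and $L$ sufficiently large depending on $\tau$. If $u\in H^1(\cC)$, $f\in L^2(\cC)$ and $g\in L^2(\mu)$ have compact support in $\{r\ge R_1\}$ and $(H_0-\lambda)u=f+g\mu$, then
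\begin{equation}\label{eq:carleman}
 \|u\|_X+\eps^{-1/2}\|u\|_\mu\le C_0\big(\|f\|_Y+\eps^{1/2}\|g\|_\mu\big),
\end{equation}
where $C_0$ is universal.
\end{proposition}

\begin{proof}
We have $r|\sigma'|+r^2|\sigma''|\lesssim\sigma$, so $\sigma$, $k$ and $\ell$ vary by bounded factors on dyadic intervals. Moreover
\[
 (rk^2)'=\lambda+\sigma^2\Big(\frac12-\frac{2r}{L+r}\Big)\ge\frac{k^2}4 .
\]
This is clear for $r\le L/7$. For $r\ge L/7$ it holds because $\sigma^2\le\lambda/8$ there when $L$ is large.

Next, $k\ge\sqrt\lambda$ everywhere and $k\ge\frac12\tau r^{-1/4}$ for $r\le L$. So, uniformly in $r\ge R_1/2$, we can make $kr$ as large, and $(|W|+r|\partial_rW|)/k^2$ as small, as we wish. Since $|(r\sigma')'|\lesssim k/r$ and $20k\ell\ge kr(1+kr)^{-1/2}$, Lemma~\ref{lem:L2} applies in $\{r>R_1/2\}$.

Put $r_0:=R_1$ and $r_{j+1}:=r_j+\ell(r_j)/2$, and let $I_j:=\{|r-r_j|\le\ell(r_j)\}$. The shells $2I_j$ have bounded overlap. Choose a radial partition of unity $\chi_j$ on $\{r\ge R_1\}$ with $\supp\chi_j\subset I_j$ and $|\chi_j^{(m)}|\lesssim\ell(r_j)^{-m}$ for $m\le2$.

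Condition \eqref{hp:shell} holds with $\rho=r_j$ and with $\sigma,k,\ell$ frozen at $r_j$. Each $I_j$ lies in an annulus $A_R$ with $R$ as in the statement, and $1/\ell(r_j)\ge1/R$. If $R<R_2$, then $k(r_j)\ge k_1$ for large $\tau$. Hence \eqref{hp:res} holds too. On $2I_j$ the function $\varphi$ differs from its tangent at $r_j$ by $O(\sigma\ell^2/r_j)=O(1)$. Therefore both parts of Lemma~\ref{lem:shell} hold on $I_j$ in the present norms.

Let $u_j,f_j$ be given by part (a) for $\chi_jg$. Only finitely many of them are non-zero, and $(H_0-\lambda)(u-\sum u_j)=f-\sum f_j$. Lemma~\ref{lem:L2} and the bounded overlap give
\[
 \|u\|_X\lesssim\|f\|_Y+\eps^{1/2}\|g\|_\mu .
\]
Now apply part (b) to $\chi_ju$, note that $\ell\,|[\Delta,\chi_j]u|\lesssim|\nabla u|+k|u|$, and sum the squares. This gives
\[
 \|u\|_\mu\lesssim\eps\|g\|_\mu+\eps^{1/2}(\|u\|_X+\|f\|_Y).
\]
The last two inequalities imply \eqref{eq:carleman}.
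\end{proof}

\subsection{General criterion: Proof of Theorem~\ref{thm:main}}\label{sec:main}

Put $\eps=\eps_0:=1/C_0$. Under \eqref{hp:inf}, Proposition~\ref{prop:carleman} applies with some large $R_1>R_0$. If \eqref{hp:loc} holds as well, it applies with every $R_1>0$, since only finitely many radii lie in $[R_1/2,R_2)$. So it suffices to show that $u=0$ for $r>2R_1$.

Let $\vartheta$ be smooth, with $\vartheta=0$ on $[0,1]$ and $\vartheta=1$ on $[2,\infty)$. For large $T$ put $\xi_T:=\vartheta(r/R_1)(1-\vartheta(r/T))$. Then
\[
 (H_0-\lambda)(\xi_Tu)=-[\Delta,\xi_T]u+g\mu,\qquad |g|=|\xi_Tu| .
\]
By the choice of $\eps$, the terms containing $\mu$ in \eqref{eq:carleman} cancel. What remains is $\|\xi_Tu\|_X\le C_0\|[\Delta,\xi_T]u\|_Y$.

On $A_T$ the commutator is $O(T^{-1})(|\nabla u|+|u|)$, while $\ell\le r$ and $\varphi$ is bounded. As $u\in H^1$, this part disappears when $T\to\infty$. Hence
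\[
 \lambda\int_{\cC\cap\{r>2R_1\}}e^{2\varphi(r)-2\varphi(2R_1)}|u|^2\le C,
\]
with $C$ independent of $\tau$ and $L$. Letting first $L\to\infty$ and then $\tau\to\infty$, we conclude that $u=0$ for $r>2R_1$.\qed

\medskip
From now on, implicit constants may depend on the fixed data, such as $n$, $\lambda$, $U$ and $\Sigma$.

\subsection{Robin Laplacians: Proof of Theorem~\ref{thm:robin}}

Outside a ball, an eigenfunction solves $(H_0+V)u=\lambda u$ with $V=\alpha\,dS$, where $dS$ is the surface measure. We show that $b(R,\sqrt\lambda)\to0$. The eigenfunction then has bounded support, and it vanishes by unique continuation for $-\Delta+U$ in the connected set $\Omega$.

\subsubsection*{$\bullet$ Case (i).}
Let $\gamma$ be the trace on $\partial\cC\cap A_1$ and $U_R(x):=R^2U(Rx)$. By scaling,
\begin{equation}\label{eq:scaled}
 b(R,\sqrt\lambda)\le R\,\sup_{A_R}|\alpha|\ \sup_{\Re\zeta\ge\sqrt\lambda R,\ \Im\zeta\ge1}\|\gamma(-\Delta+U_R-\zeta^2)^{-1}\gamma^*\|,
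\end{equation}
with the Neumann Laplacian of $\cC$. Put $K:=|\zeta|$ and $s:=\Im(\zeta^2)/K$. For large $R$ we have $1\le s\le K$ and $|U_R|+|x||\nabla U_R|\lesssim K^2$.

Let $y:=(-\Delta+U_R-\zeta^2)^{-1}\gamma^*g$ and $N^2:=\|\nabla y\|^2+K^2\|y\|^2$. Pairing the equation with $y$ and taking imaginary and real parts, we obtain
\begin{equation}\label{eq:energy}
 sN^2\lesssim K\|g\|\|\gamma y\|.
\end{equation}
The trace inequality $\|\gamma y\|^2\lesssim\|y\|\|y\|_{H^1}\lesssim N^2/K$ then yields
\begin{equation}\label{eq:lip}
 \|\gamma y\|\lesssim s^{-1}\|g\|\le\|g\|.
\end{equation}
By \eqref{eq:scaled}, $b(R,\sqrt\lambda)\to0$.

\subsubsection*{$\bullet$ Case (ii).}
By \eqref{eq:scaled}, it suffices to prove that $\|\gamma y\|\lesssim K^{-1/3}\|g\|$. This gain is known from Tataru's trace estimates for the wave equation \cite{Tat}. We give a direct argument which accommodates $U_R$. By \eqref{eq:lip} we may assume $s\le K^{1/3}$. By density we may take $g$ smooth and supported in the open annulus.

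Let $w$ be the product of $y$ with a radial cut-off, supported in $\frac12<|x|<4$ and equal to one on $A_1$, and with a cut-off in the distance $h$ to $\partial\cC$, equal to one near $h=0$. Normal coordinates are then available on $\supp w$. With the outer normal $\nu$, we have
\[
 (-\Delta+U_R-\Re(\zeta^2))w=f,\qquad\partial_\nu w=g,\qquad\|f\|\lesssim sN .
\]
Embed $\partial\cC\cap\{\frac14\le|x|\le5\}$ isometrically in a closed manifold $\Gamma$ of the same dimension, and extend $U_R$ to $\Gamma$ by zero. On $L^2(\Gamma)$ define
\[
 \mathcal A:=-\Delta_\Gamma+U_R-\Re(\zeta^2),\qquad P:=\mathbf 1_{[-K^{4/3},\infty)}(\mathcal A),\qquad\mathcal B:=(\mathcal A_++K^{4/3})^{1/2},
\]
where $\mathcal A_\pm$ are the positive and negative parts of $\mathcal A$. Let $w_0$ be the trace of $w$. Multiply the equation by $2X\cdot\nabla\bar w$, where $X$ is a smooth extension of $\nu$, and integrate the real part. This gives the Rellich identity
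\begin{equation}\label{eq:rellich}
 \jb{\mathcal Aw_0,w_0}=\|g\|^2+O(sN^2).
\end{equation}

Next, test the equation against $\psi:=e^{-h\mathcal B}\phi$, where $\phi=P\phi$ is a finite combination of eigenfunctions with $\|\phi\|=1$. Since $\mathcal B\ge K^{2/3}$, the spectral theorem gives, in $L^2(\Gamma\times\R_+)$,
\[
 \|\psi\|\lesssim K^{-1/3},\qquad\big\|h(|\nabla\psi|+K|\psi|)\big\|\lesssim\|(\mathcal B+K)\mathcal B^{-3/2}\phi\|\lesssim1 .
\]
The first bound shows that $\jb{f,\psi}=O(N)$. The second shows that freezing the metric and $U_R$ at $h=0$ changes the sesquilinear form by $O(N)$. After an integration by parts in $h$, the frozen form equals
\[
 \jb{w_0,\mathcal B\phi}+\int_0^\infty\jb{w,(\mathcal A-\mathcal B^2)\psi}\,dh .
\]
Here the integral is $O(N)$, because $|\mathcal A-\mathcal B^2|\le2K^{4/3}$ on the range of $P$. Hence $\|\mathcal BPw_0\|\lesssim\|g\|+N$. By \eqref{eq:rellich},
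\[
 K^{4/3}\|(1-P)w_0\|^2\le\jb{\mathcal A_-w_0,w_0}\le\|\mathcal BPw_0\|^2+CsN^2 .
\]
Together with \eqref{eq:energy}, these bounds give $K^{4/3}\|\gamma y\|^2\lesssim\|g\|^2+K\|g\|\|\gamma y\|$, which is the required estimate.

\subsubsection*{$\bullet$ Case (iii).}
The compression of the Neumann resolvent to the boundary is $(-\Delta_{\R^{n-1}}-\zeta^2)^{-1/2}$. By \cite[Prop.~6]{Fr17}, its norm from $L^{2n/(n+1)}$ to $L^{2n/(n-1)}$ is at most $C|\zeta|^{-1/n}$. H\"older's inequality gives $b(R,\sqrt\lambda)\lesssim\|\alpha\|_{L^n(\partial\cC\cap A_R)}\to0$.\qed

\subsection{Optimality: Auxiliary result}

Given a real solution $u_0$ of the Helmholtz equation, one would like to put $\alpha=-\partial_\nu u_0/u_0$. The zeros of $u_0$ prevent this. The next lemma shows that a lower bound for $u_0$ on average is enough.

Let $\Omega_1$ be either a half-space, or a smooth convex subset of a circular cone in $\R^3$ which coincides with the cone outside the unit ball. Put $\Omega:=M\Omega_1$ and $\Gamma:=\partial\Omega$. For $x,y\in\Gamma$ we have
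\begin{equation}\label{eq:flat}
 |\nu(x)-\nu(y)|\lesssim|x-y|/M,\qquad0\le(y-x)\cdot\nu(y)\lesssim|x-y|^2/M .
\end{equation}
For a real radial symbol $q$ supported in $\{|\xi|>1\}$, let
\[
 K^q(x',x_n):=(2\pi)^{1-n}\int_{\R^{n-1}}q(\xi)\,e^{i\xi\cdot x'-x_n\sqrt{|\xi|^2-1}}\,d\xi,\qquad x_n\ge0 .
\]
Let $K^q_y$ be its copy, centred at $y\in\Gamma$, in the tangent half-space containing $\Omega$. Then
\[
 \mathcal S_q\rho(x):=\int_\Gamma K^q_y(x)\rho(y)\,dS(y)
\]
solves $(\Delta+1)\mathcal S_q\rho=0$ in $\Omega$, and it is real if $\rho$ is real.

\begin{lemma}\label{lem:corr}
For $M$ in an unbounded set, let $u_0\in H^1(\Omega)\cap C^1(\overline\Omega)$ be a real solution of $(\Delta+1)u_0=0$. Let $w\in L^2(\Gamma)$ and $a$ be positive functions on $\Gamma$. Assume that, with $C_1$ independent of $M$,
\begin{equation}\label{hp:upper}
 \frac{w(x)}{w(y)}+\frac{a(x)}{a(y)}\le C_1\jb{x-y}^{C_1},\qquad|u_0|\le C_1w,\qquad|\partial_\nu u_0|\le aw\qquad\text{on }\Gamma .
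\end{equation}
Assume also that for each $\delta\in(0,1)$ there is $c(\delta)>0$ such that, for all large $M$,
\begin{equation}\label{hp:lower}
 \int_{\Gamma\cap B(x,\delta)}u_0^2\,dS\ge c(\delta)\,w(x)^2,\qquad x\in\Gamma .
\end{equation}
Then there are $a_0,C_2>0$, depending only on $\Omega_1$, $C_1$ and $c(\cdot)$, with the following property. If $\sup a\le a_0$ and $M$ is large, then $1$ is an eigenvalue of $-\Delta_\alpha^\Omega$ for some real $\alpha$ with $|\alpha|\le C_2a$.
\end{lemma}

\begin{proof}
Take $q:=(1-\chi)(|\xi|^2-1)^{-1/2}$, with a real radial $\chi\in C_0^\infty$ equal to one on $\{|\xi|\le2\}$, and drop $q$ from the notation. By the plane wave expansion of the outgoing fundamental solution $\Phi$ of $-\Delta-1$, the difference $K-2\Phi$ is smooth. Since $q$ is a symbol vanishing for $|\xi|\le2$, the kernel $K$ and its derivatives decay rapidly at infinity. Also $\partial_nK(x',0)=\check\chi(|x'|)$ for $x'\ne0$.

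The mapping properties and the jump relation of the single layer potential \cite{McL} therefore show that $\mathcal S$ maps $L^2(\Gamma)$ to $H^1(\Omega)$ and that $\partial_\nu\mathcal S\rho=\rho-\mathcal X\rho$. By \eqref{eq:flat}, the kernel of $\mathcal X$ is
\begin{equation}\label{eq:X}
 -\nu(x)\cdot\nabla K_y(x)=\check\chi(|x-y|)+O\big(M^{-1}|x-y|^{2-n}\jb{x-y}^{-N}\big)\quad\text{for every }N.
\end{equation}
By \eqref{hp:upper}, $\mathcal S$ and $\mathcal X$ are uniformly bounded in the norm $\|\beta\|_*:=\sup_\Gamma|\beta|/(aw)$.

Partition $\Gamma$ into the Voronoi cells $D$ of a maximal $2\delta$-separated set. For real $\beta$ define
\[
 \alpha[\beta]:=-u_0\,\frac{\int_D\beta}{\int_Du_0^2}\ \text{ on }D,\qquad m[\beta]:=-\alpha[\beta]u_0-\beta .
\]
By \eqref{hp:lower}, $|\alpha[\beta]|\le C_\delta\|\beta\|_*\,a$ and $\|m[\beta]\|_*\le C_\delta\|\beta\|_*$. Moreover $\int_Dm[\beta]=0$ and $\int_D|m[\beta]|\le2\int_D|\beta|$. The cells have diameter at most $4\delta$, so \eqref{eq:X} gives
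\[
 \|\mathcal Xm[\beta]\|_*\le(C\delta+C_\delta/M)\|\beta\|_*,
\]
with $C$ independent of $\delta$.

On the ball $\|\beta\|_*\le2$ put $\rho[\beta]:=(1+\alpha[\beta]\mathcal S)^{-1}m[\beta]$. If $a_0$ is small, this is given by a Neumann series, and $\rho[\beta]-m[\beta]$ has Lipschitz constant at most $C_\delta a_0$. The map
\[
 \beta\mapsto\partial_\nu u_0-\mathcal X\rho[\beta]
\]
sends $0$ into the unit ball and has Lipschitz constant at most $C\delta+C_\delta(M^{-1}+a_0)$. Choosing first $\delta$, and then $a_0$ and $M$, we make this at most $\frac12$.

Let $\beta$ be the fixed point, $\alpha:=\alpha[\beta]$, $\rho:=\rho[\beta]$ and $u:=u_0+\mathcal S\rho\in H^1(\Omega)$. Then
\[
 \partial_\nu u+\alpha u=(\partial_\nu u_0-\mathcal X\rho)+(\rho+\alpha\mathcal S\rho)+\alpha u_0=\beta+m[\beta]+\alpha u_0=0 .
\]
Finally $|\mathcal S\rho|\le C_\delta a_0w$ on $\Gamma$. So $u\neq0$ by \eqref{hp:lower}, provided $a_0$ is small.
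\end{proof}

\subsection{Optimality: Proof of Theorem~\ref{thm:sharp}}

\subsubsection*{$\bullet$ The half-space.}
Write $x'=(x_1,y)$ and $\varrho:=M+|x_1|+|y|^2$. Let
\[
 F(x'):=(M-ix_1+|y|^2)^{-n}=\frac1{(n-1)!}\int_0^\infty s^{n-1}e^{-s(M-ix_1)}e^{-s|y|^2}\,ds .
\]
The Fourier transform of $e^{ix_1}F$ is supported in $\{\xi_1\ge1\}$. At $\xi=(1+s,\xi'')$ it is a constant multiple of $s^{n/2}e^{-sM-|\xi''|^2/(4s)}$. By Plancherel's theorem,
\[
 u_0:=\Re\, e^{-x_n\sqrt{-\Delta_{x'}-1}}\,(e^{ix_1}F)
\]
is a smooth solution of the Helmholtz equation in $H^1(\Omega)$. Its normal derivative is the real part of
\[
 \frac{e^{ix_1}}{(n-1)!}\int_0^\infty s^{n-1/2}e^{-s(M-ix_1)}\Psi(s,\sqrt s\,y)\,ds,\qquad\Psi(s,\cdot):=(2+s-\Delta)^{1/2}e^{-|\cdot|^2}.
\]
The function $\Psi$ and its $s$-derivatives are Schwartz functions, with seminorms of polynomial growth in $s\ge0$. Decompose the integral smoothly into dyadic pieces $s\approx2^j$ and integrate by parts in $s$. The $j$th piece is $O(2^{j(n+1/2)}(1+2^j\varrho)^{-N})$ for every $N$, uniformly in $M\ge1$. Thus $|\partial_\nu u_0|\le C\varrho^{-n-1/2}$, and \eqref{hp:upper} holds with $w:=\varrho^{-n}$ and $a:=C\varrho^{-1/2}$.

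Since $|F|\approx w$ and $|\nabla F|\lesssim M^{-1/2}w$, on the unit ball around $x\in\Gamma$ the trace of $u_0$ equals $|F(x)|$ times a translate of $\cos x_1$, up to an error $O(M^{-1/2}w)$. This gives \eqref{hp:lower}. As $\sup a\le CM^{-1/2}$, Lemma~\ref{lem:corr} applies. Lastly, $\int a^p=C_pM^{(n-p)/2}$ for $p>n$.

\subsubsection*{$\bullet$ The circular cone.}
Let $\cC=\{\theta<\theta_0\}$ in spherical coordinates $(r,\theta,\phi)$, with the frame $e_r,e_\theta,e_\phi$. Fix $\psi\in C_0^\infty(2,8)$ equal to one on $[3,6]$. The following lemma is proved in Appendix~\ref{app}.

\begin{lemma}\label{lem:wg}
For every large integer $m$ there is a solution $v_m$ of $(\Delta+1)v_m=0$ in $\R^3$ with the following properties, where $L:=m/\sin\theta_0$ and $t:=|x|/L$.
\begin{enumerate}
\item[(a)] $|v_m|+|\nabla v_m|\lesssim L$ everywhere.
\item[(b)] If $x\in\overline\cC$ and $t\notin(2,8)$, then $|v_m(x)|+|\nabla v_m(x)|\le C_N(L+|x|)^{-N}$ for every $N$.
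\item[(c)] If $x\in\partial\cC$ and $t\in[2,8]$, then $|\partial_\nu v_m(x)|\lesssim L^{-2/3}$. Moreover, for $|z|\le1$,
\[
 v_m(x+z)=c(x)\psi(t)e^{i\xi_+\cdot z}+O(L^{-1/3}),\qquad\xi_\pm:=\pm\sqrt{1-t^{-2}}\,e_r+t^{-1}e_\phi,
\]
where $|c(x)|\approx1$.
\end{enumerate}
\end{lemma}

Let $M$ be a large integer, $w:=(1+|x|/M)^{-3}$ and $u_1:=\sum_{j\ge0}8^{-j}\Re v_{2^jM}$. By (a) and (b), $\|v_m\|_{H^1(\cC)}\lesssim m^{5/2}$, so $u_1\in H^1(\Omega)$. By (b) and (c),
\[
 |u_1|\lesssim w,\qquad|\partial_\nu u_1|\lesssim(M+|x|)^{-2/3}w\qquad\text{on }\Gamma .
\]
At each $x\in\Gamma$ at most two terms have $t\in(2,8)$, and their frequencies $\pm\xi_+$ are uniformly separated. If $|x|\ge3M/\sin\theta_0$, one of them has $\psi(t)=1$.

To treat the remaining part of $\Gamma$, cover $\partial\Omega_1\cap\{|x|\le4/\sin\theta_0\}$ by finitely many discs of small radius $d$. We may arrange that each doubled disc meets a number of others bounded independently of $d$. Let $\psi_i$ be a cut-off equal to one on the $i$th disc and supported in its double. On the doubled disc there is a smooth $S_i$ with $|\nabla S_i|=1$ whose gradient is $O(d)$-close to any prescribed tangent direction, namely the geodesic distance from a suitable point. For small $d$ we can choose these directions successively so that, at each point, all the vectors $\pm\nabla S_i$ and $\pm\xi_+$ present there are uniformly separated. Here we use that the fields $\xi_+$ do not depend on $M$ after rescaling.

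For $\kappa\in(1,2]$ take a real radial $q\in C_0^\infty(\{|\xi|>1\})$ equal to one on $\{|\xi|=\kappa\}$, and put
\[
 f(x):=\sum_i\psi_i(x/M)\cos\big(\kappa MS_i(x/M)\big),\qquad u_0:=u_1+\mathcal S_qf .
\]
The kernel $K^q$ is a Schwartz function, so $\mathcal S_qf$ and its gradient decay rapidly away from $\supp f$. On balls of radius $M^{1/4}$, the surface $\Gamma$ is flat and $f$ is a sum of plane waves of wave number $\kappa$, both up to $O(M^{-1/2})$. Hence, for fixed $\kappa$ and $M\to\infty$,
\[
 \mathcal S_qf=f+o(1),\qquad\partial_\nu\mathcal S_qf=\sqrt{\kappa^2-1}\,f+o(1)\qquad\text{uniformly on }\Gamma .
\]
For large $M$, \eqref{hp:upper} therefore holds with $a:=C\sqrt{\kappa^2-1}\,(1+|x|/M)^{-2/3}$, where $C$ and $C_1$ do not depend on $\kappa$.

On $\Gamma\cap B(x,1)$, the function $u_0/w(x)$ equals $\Re\sum c_ie^{i\xi_i\cdot z}+o(1)$, where $z$ is the displacement from~$x$. The sum has boundedly many terms, the tangent vectors $\pm\xi_i$ are bounded and uniformly separated, and $\max|c_i|\approx1$. Linear independence of exponentials and compactness give \eqref{hp:lower}, with $c(\delta)$ independent of~$\kappa$. It remains to choose $\kappa$ so that $\sup a\le a_0$, then $M$ large, and to apply Lemma~\ref{lem:corr}.\qed

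\subsection{Singular interactions: Proof of Theorem~\ref{thm:fractal}}

We use the estimate of Du and Zhang \cite[Cor.~1.7 and Thm.~2.3]{DZ} in its dual form for the sphere (see the comment preceding Theorem~2.8 there). If $\mathfrak n$ is a positive measure on $\{|x|\le2\}$ with $\mathfrak n(B(x,r))\le r^d$, and $0<\beta<(n-1)d/n$, then
\[
 \int_{S^{n-1}}|\widehat{g\mathfrak n}(\kappa\omega)|^2\,d\omega\le C_{n,d,\beta}\,\jb\kappa^{-\beta}\|g\|_{L^2(\mathfrak n)}^2,\qquad\kappa>0 .
\]
It was applied to resolvents and compactly supported measures in \cite{EGG}.

Since $d\ge n-1$, we can take $\beta>n-2$. For $\Re\zeta\ge0$ and $\Im\zeta\ge1$, polar coordinates in Fourier space bound the norm of the free resolvent on $L^2(\mathfrak n)$ by a constant times
\[
 \int_0^\infty\frac{\kappa^{n-1}\jb\kappa^{-\beta}}{|\kappa^2-\zeta^2|}\,d\kappa\lesssim|\zeta|^{n-2-\beta}\log(2|\zeta|).
\]
The logarithm may be dropped, because the range of $\beta$ is open. Apply this to a multiple of $R^{-d}\mathfrak m(R\,\cdot)$ restricted to $A_1$, and rescale. We get
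\[
 b(R,k)\lesssim\jb R^{-s}R^{d+2-n}(kR)^{n-2-\beta}=\jb R^{-s}R^{d-\beta}k^{n-2-\beta}.
\]
As $s>d/n$, we can choose $\beta$ with $d-\beta<s$. Then \eqref{hp:inf} and \eqref{hp:loc} hold for every $\lambda>0$, and Theorem~\ref{thm:main} applies.\qed

\appendix
\section{Whispering gallery waves: Proof of Lemma~\ref{lem:wg}}\label{app}

\subsubsection*{$\bullet$ The angular part}
Consider the Legendre equation
\begin{equation}\label{eq:leg}
 (\sin\theta\,Y')'=\sin\theta\,(m^2\sin^{-2}\theta-E)\,Y .
\end{equation}
Let $E_*$ be its lowest eigenvalue on $(0,\theta_0)$ with $Y'(\theta_0)=0$. Let $Y_*>0$ be the eigenfunction, normalised in $L^2(\sin\theta\,d\theta)$. A test function of width $L^{-2/3}$ at $\theta_0$ gives $L^2\le E_*\le L^2+CL^{4/3}$. Since $m^2\sin^{-2}\theta-L^2\gtrsim L^2(\theta_0-\theta)$, half of the mass of $Y_*$ lies within $O(L^{-2/3})$ of $\theta_0$. By \eqref{eq:leg}, $\sin\theta\,Y_*'$ first increases and then decreases, and it vanishes at both ends. So $Y_*$ is increasing, and $Y_*(\theta_0)^2\gtrsim L^{2/3}$.

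Let $l$ be the largest integer with $E:=l(l+1)\le E_*$. Then $E_*-E\lesssim L$ and $l=L+O(L^{1/3})\ge m$. Let $Y$ be a multiple of $P_l^m(\cos\theta)$ which is positive near $\theta=0$. The identity
\[
 \sin\theta\,(Y'Y_*-YY_*')=(E_*-E)\int_0^\theta YY_*\sin\theta'\,d\theta'
\]
shows that $Y/Y_*$ is positive and non-decreasing on $(0,\theta_0]$. Normalise $Y(\theta_0)=1$. Then $Y\le Y_*/Y_*(\theta_0)\le1$ on this interval, and the identity at $\theta_0$ gives
\[
 0\le Y'(\theta_0)\lesssim L\,Y_*(\theta_0)^{-2}\lesssim L^{1/3}.
\]
For $|\theta-\theta_0|\le L^{-2/3}$ the coefficient in \eqref{eq:leg} is $O(L^{4/3})$. Gronwall's inequality gives, in this range,
\begin{equation}\label{eq:Y}
 |Y|\lesssim1,\qquad|Y'|\lesssim L^{1/3}+L^{4/3}|\theta-\theta_0| .
\end{equation}
On $[\theta_0+L^{-2/3},\pi/2]$ the function $G:=E\sin^2\theta-m^2$ is increasing and $\gtrsim L^{4/3}$. By \eqref{eq:leg}, $Y^2+(\sin\theta\,Y')^2/G$ is non-increasing there. By parity we conclude that $|Y|\lesssim1$ on $[0,\pi]$.

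\subsubsection*{$\bullet$ Properties (a) and (c)}
Put $\mathcal Y:=Y(\theta)e^{im\phi}$ and $v:=Lj_l(r)\mathcal Y$, where $j_l$ is the spherical Bessel function. Define $\chi\in C_0^\infty(0,\cos\theta_0)$ by $\chi(\cos\theta_0\sqrt{1-t^{-2}})=\psi(t)$, and let
\begin{equation}\label{eq:vm}
 v_m(x):=\int_\R\check\chi(s)\,v(x-se_3)\,ds=\frac{L}{4\pi i^l}\int_{S^2}e^{ix\cdot\omega}\chi(\omega_3)\mathcal Y(\omega)\,d\omega .
\end{equation}
The second equality is the Funk--Hecke formula. It gives (a), and likewise $|v|+|\nabla v|\lesssim L$.

For $r/L\in[\frac32,10]$ and $l_1:=l+\frac12$, Debye's expansion \cite{Olver} reads
\[
 j_l(r)=r^{-1/2}(r^2-l_1^2)^{-1/4}\Big[\cos\Big(\sqrt{r^2-l_1^2}-l_1\arccos\frac{l_1}r-\frac\pi4\Big)+O(L^{-1})\Big],
\]
and $j_l'=O(L^{-1})$. Let $x\in\partial\cC$, $t\in[2,8]$ and $|z|\le L^{1/3}$. Taylor expansion of the phases and \eqref{eq:Y} give
\[
 v(x+z)=\sum_\pm c_\pm e^{i\xi_\pm\cdot z}+O(L^{-1/3}\jb z),\qquad|c_\pm|\approx1 .
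\]
At $x+z$, the $e_\theta$-component of $\nabla v$ is $O(L^{-2/3}\jb z)$ by \eqref{eq:Y}, and the other components are bounded. The frame there differs from the frame at $x$ by $O(|z|/L)$. Hence
\[
 |\nu(x)\cdot\nabla v(x+z)|\lesssim L^{-2/3}\jb z .
\]
Insert these two estimates into the first integral in \eqref{eq:vm}, in which the range $|s|>\frac12L^{1/3}$ is negligible. As $\chi(\xi_+\cdot e_3)=\psi(t)$ and $\chi(\xi_-\cdot e_3)=0$, we obtain (c).

\subsubsection*{$\bullet$ Property (b)}
Put $\Lambda:=L+|x|$. The function $\mathcal Y$ is annihilated by
\[
 \mathcal D:=\Lambda^{-4}(\Delta_{S^2}+E)^2+\Lambda^{-2}(i\partial_\phi+m)^2 .
\]
Its transpose satisfies $e^{-ix\cdot\omega}\mathcal D^te^{ix\cdot\omega}=p+\Lambda^{-1}\mathcal R$. Here $\mathcal R$ is a differential operator with coefficients bounded in $C^\infty(S^2)$, and
\[
 p=p_0+O(L^{-2/3}),\qquad p_0:=\Lambda^{-4}(|x\times\omega|^2-L^2)^2+\Lambda^{-2}\big((x\times\omega)_3-L\sin\theta_0\big)^2 .
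\]
We claim that $p_0$ has no zero on the compact set of triples $(x/\Lambda,L/\Lambda,\omega)$ with $x\in\overline\cC$, $L\ge0$, $|x|\notin(2L,8L)$ and $\omega_3\in\supp\chi$.

Suppose $p_0=0$. If $L=0$, then $\omega$ is parallel to $x$, so $|\omega_3|\ge\cos\theta_0$, which is impossible. If $L>0$, then $(x\times\omega)/L$ is a unit vector orthogonal to $x$ with third component $\sin\theta_0$. This forces $x\in\partial\cC$ and $x\times\omega=-Le_\theta$, that is, $\omega=\xi_\pm$. But then $\omega_3\in\supp\chi$ implies $t\in(2,8)$, a contradiction.

Thus $p\gtrsim1$ on the support of the integrand for large $m$. Each integration by parts with $\mathcal D$ in \eqref{eq:vm} gains a factor $\Lambda^{-1}$, and (b) follows.\qed

\end{document}
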